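\documentclass[12pt]{amsart}
\usepackage{geometry,amsfonts,amssymb,mathrsfs,hyperref}

\newcommand{\B}{{\mathbf B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\qQ}{\operatorname{q}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tom}{\mathrm{Tom}}
\newcommand{\Jer}{\mathrm{Jer}}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}

\title{Classification of $\QQ$-Fano threefolds of Fano index six}
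\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\QQ$-factorial terminal Fano threefolds of Picard rank $1$ and Fano index $6$ form exactly five deformation families, and we give equations for all their members. One family consists of hypersurfaces. The other four have codimension $4$ or $5$.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{$\QQ$-Fano threefold} we mean a complex projective threefold $X$ of Picard rank $1$ with terminal $\QQ$-factorial singularities and ample $-K_X$. Its \emph{Fano index} $\qQ(X)$ is the largest integer $q$ such that $-K_X\sim_{\QQ}qA$ for a Weil divisor $A$. We write $\B(X)$ for the list of indices in the basket of $X$.

\begin{theorem}[\cite{Su}, \cite{P10}]\label{thm:indices}
One has $\qQ(X)\le 9$ or $\qQ(X)\in\{11,13,17,19\}$.
\end{theorem}

Prokhorov classified the threefolds with $\qQ(X)\ge 13$ in \cite{P10} and \cite{P22}. They are weighted projective spaces and hypersurfaces. For index $6$ he proved the following.

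\begin{theorem}[\cite{P13}, \cite{P25}]\label{thm:known}
A $\QQ$-Fano threefold with $\qQ(X)=6$ is rational and has $\Cl(X)\simeq\ZZ$. If $h^0(X,-K_X)>17$, it is a hypersurface $X_6\subset\PP(1,1,2,3,5)$.
\end{theorem}

There are eleven numerical candidates of index $6$ \cite{BS1}, and an inequality of H.~Liu and J.~Liu \cite{LL} leaves six of them. Only one of the six is a hypersurface. In this paper we treat the other five.

Let $M=(m_{ij})$ be a skew $5\times5$ matrix of forms on a weighted $\PP^6$, and let $W=\Proj T$ be defined by its Pfaffians. Let $I$ be the ideal of a coordinate plane. Following \cite{BKR}, we say that $M$ is $\Tom_i$ for $I$ if all entries outside the $i$-th row and column lie in $I$. We say that it is $\Jer_{ij}$ for $I$ if the $i$-th and $j$-th rows lie in $I$. In both cases $W$ contains the plane. If $W$ is a normal threefold, the module $\Hom(I,T)$ is generated by $1$ and one more element $u$. The \emph{unprojection} of the plane is $\Proj T[u]$ \cite{KuM}, \cite{PR}. To unproject two planes we adjoin both elements. Below, the subscript of a variable is its degree.

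\begin{theorem}\label{thm:main}
Let $X$ be a $\QQ$-Fano threefold with $\qQ(X)=6$. Then either $X\simeq X_6\subset\PP(1,1,2,3,5)$, or $X$ is the unprojection of a Pfaffian threefold $W$ in one of the following formats.
\begin{center}\rm\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|l|c|l}
&$\B(X)$&$A^3$&coordinates on $W$&$\deg m_{ij}$&format\\\hline
(a)&$(5,7)$&$3/35$&$x_1,\dots,x_6,y_5$&$i+j-2$&$\Tom_3$ for $(x_1,x_3,x_4,x_5)$\\
(b)&$(5,11)$&$1/55$&$x_1,x_5,\dots,x_{10}$&$i+j+2$&$\Tom_3$ for $(x_5,x_7,x_8,x_9)$\\
(c)&$(5,11)$&$1/55$&$x_1,x_5,\dots,x_{10}$&$i+j+2$&$\Jer_{24}$ for $(x_5,x_7,x_8,x_9)$\\
(d)&$(7,11)$&$2/77$&$x_2,\dots,x_7,x_9$&$i+j$&$\Tom_5$ for $(x_3,x_4,x_5,x_7)$ and\\
&&&&&$\Tom_1$ for $(x_2,x_5,x_7,x_9)$
\end{tabular}
\end{center}
Conversely, a general matrix in each format gives a $\QQ$-Fano threefold of index $6$ with only cyclic quotient singularities. The $\QQ$-Fano threefolds of index $6$ form exactly five deformation families: the sextics and the families {\rm(a)--(d)}.
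\end{theorem}

No generality is assumed in the first assertion. In particular, the candidates with baskets $(5,7,7)$ and $(5,17)$ do not occur. The baskets $(5,17)$ and $(7,11)$ are listed as undecided in \cite[Table~1]{P25}. Examples with basket $(5,11)$ were constructed by Coughlan and Ducat \cite{CD}. As reported in \cite{Kh}, Suzuki and Reid have settled the codimension $4$ candidates of index at least $3$, so we claim no novelty for existence in (a)--(c). The main point here is that the list is complete.

We do not use Sarkisov links. The first two generators of the graded ring of $(X,A)$ cut out a curve of arithmetic genus at most $1$. We determine this curve from the orders of semi-invariants along its branches, in the spirit of \cite{Mo}. This either gives a contradiction or gives generators of the ring. We then project from the points of index greater than $6$ and put the Pfaffian matrix into normal form. Gorenstein projections of this kind were used for index $2$ in \cite{BS2}.

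\section{Preliminaries}

\subsection{Notation}
From now on $X$ is a $\QQ$-Fano threefold of index $6$ and
\[
R=\bigoplus_{k\ge0}H^0(X,kA).
\]
Since $\Cl(X)=\ZZ A$, the ring $R$ is factorial. By Kawamata--Viehweg vanishing it is Gorenstein, with $\omega_R=R(-6)$.

We regard $X$ and its subschemes as orbifolds, so that $\OOO(k)=\OOO(kA)$ is a line bundle. A cyclic quotient point of index $r$ is written as $\frac1r(a,r-a,6)$. Here the weights are normalized so that local sections of $\OOO(k)$ are the functions of weight $k \bmod r$ on the chart $\CC^3$. A bar denotes the least non-negative residue modulo $r$.

\begin{proposition}[\cite{BS1}, \cite{GRD}, \cite{LL}]\label{prop:list}
The non-Gorenstein points of $X$ and the Hilbert series of $R$ are as in one of the following rows, where $[k]=1-t^k$.
\begin{center}\rm\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|c|l}
&points&$A^3$&Hilbert series\\\hline
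$1^\circ$&$\frac15(2,3,6)$&$1/5$&$[6]/[1]^2[2][3][5]$\\
$2^\circ$&$\frac15(1,4,6)$, $\frac17(2,5,6)$&$3/35$&$(1+t^3+\dots+t^6+t^9)/[1][2][5][7]$\\
$3^\circ$&$\frac15(2,3,6)$, $\frac1{11}(1,10,6)$&$1/55$&$(1+t^7+\dots+t^{10}+t^{17})/[1][5][6][11]$\\
$4^\circ$&$\frac17(3,4,6)$, $\frac1{11}(2,9,6)$&$2/77$&$(1+t^4+\dots+t^{13}+t^{17})/[2][3][7][11]$\\
$5^\circ$&$\frac15(2,3,6)$, $\frac17(2,5,6)$, $\frac17(3,4,6)$&$2/35$&$1+t^2+2t^3+3t^4+\cdots$\\
$6^\circ$&$\frac15(2,3,6)$, $\frac1{17}(1,16,6)$&$2/85$&$(1+t^7+\dots+t^{16}+t^{23})/[1][5][6][17]$
\end{tabular}
\end{center}
\end{proposition}

These are the candidates of index $6$ that satisfy the inequality $c_1^3<3c_1c_2$ of \cite[Theorem~1.3]{LL}. The series come from orbifold Riemann--Roch. The basket of a terminal point of index at least $5$ consists of copies of a single quotient point \cite{Re}, so all the points listed are cyclic quotients. We denote by $P_r$ the point of index $r$ when it is unique. Case $1^\circ$ is covered by Theorem~\ref{thm:known}, and we do not consider it further.

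\section{Complete intersection curves}

\subsection{}
Let $f\in R_m$ and $g\in R_n$ be coprime, with $m+n\le6$. Put $S=R/(f,g)$ and $C=\Proj S$. Then
\[
\deg C:=A\cdot C=mnA^3,\qquad \omega_C=\OOO_C(m+n-6),\qquad H^0(\OOO_C(k))=S_k .
\]
In all our applications $\deg C<1$. Suppose that the cycle of $C$ is a sum $\Gamma+\Gamma'$ of two integral curves, possibly equal. Then linkage gives an exact sequence
\begin{equation}\label{eq:link}
0\longrightarrow\omega_{\Gamma'}(6-m-n)\longrightarrow\OOO_C\longrightarrow\OOO_\Gamma\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:curve}
Assume that $m+n<6$ or that $C$ is not integral. Let $\Gamma$ be an irreducible component of $C$, with reduced structure.
\begin{enumerate}
\item The underlying curve of $\Gamma$ is $\PP^1$. If $m+n<6$, two components have at most one common point.
\item In the chart at a point $P\in\Gamma$ of index $r>1$, the curve $\Gamma$ has one branch. There is $j_P\in\{1,\dots,r-1\}$ such that functions of weight $k$ have order $\equiv kj_P \bmod r$ on this branch.
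\item Let $o_P(k)$ be the least order of a function of weight $k$. Then
\[
\chi(\OOO_\Gamma(k))=1+k\deg\Gamma-\sum_P o_P(k)/r_P ,
\]
and this number equals $h^0(\OOO_\Gamma(k))$ for $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subcurve $B\subset C$, the space $H^1(\OOO_B(k))$ is dual to the subspace of $S_{m+n-6-k}$ killed by the ideal of $B$. So it vanishes for $k\ge0$, unless $m+n=6$, $k=0$ and $B=C$. This gives (i) and the last assertion of (iii).

The number $r$ is prime, so by (i) there are either one or $r$ branches. Every invariant function vanishing at the origin of the chart lies in the square of the maximal ideal. If there were $r$ branches, no such function could be a local parameter on $\PP^1$. Thus there is one branch, and $\mu_r$ acts on it faithfully. This proves (ii). Finally, the direct image of $\OOO_\Gamma(k)$ on $\PP^1$ is a line bundle of degree $k\deg\Gamma-\sum o_P(k)/r_P$.
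\end{proof}

\subsection{Gaps}\label{gaps}
Call $k$ a \emph{gap} at $P$ if $o_P(k)>\overline{kj_P}$. At a point $\frac1r(a,r-a,6)$ with $j_P=j$, the integer $k$ is certainly a gap if
\[
\overline{kj}\ \text{ is not in the semigroup generated by }\ \overline{aj},\ \overline{-aj},\ \overline{6j}.
\]
By Lemma~\ref{lem:curve}, the number of points at which a given $k\ge0$ is a gap is at most the integer
\[
\kappa_k:=1+k\deg\Gamma-\sum_P\overline{kj_P}/r_P .
\]
In particular $\kappa_k\ge0$. For $k=1$ we obtain
\[
\deg\Gamma=\sum_P j_P/r_P-e,\qquad e\in\{0,1\},
\]
and if $e=1$, then $1$ is not a gap at any point. We put $j_P=0$ when $P\notin\Gamma$.

\begin{lemma}\label{lem:cong}
In the situation of Lemma~{\rm\ref{lem:curve}}, let $\sum m_\Gamma\Gamma$ be the cycle of $C$, and let $P\in C$ be a point of type $\frac1r(w_1,w_2,w_3)$. Then
\[
w_1w_2w_3\sum m_\Gamma\, j_P(\Gamma)\equiv mn \mod r .
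\]
\end{lemma}

\begin{proof}
Choose a function $h$ of weight $1$ on the chart such that $f,g,h$ is a regular sequence. The length of $\OOO/(f,g,h)$ is congruent to $\sum m_\Gamma j_P(\Gamma)$ modulo $r$. By the Koszul resolution, a generator $\zeta$ of $\mu_r$ acts on this algebra with trace
\[
(1-\zeta^m)(1-\zeta^n)(1-\zeta)\Big/\prod(1-\zeta^{w_i}).
\]
Now reduce modulo $1-\zeta$.
\end{proof}

\section{Generators of the graded ring}

\begin{proposition}\label{prop:577}
Case $5^\circ$ does not occur.
\end{proposition}

\begin{proof}
Let $f$ span $R_2$, and let $g,g'$ be a general basis of $R_3$. The surface $\{f=0\}$ is integral, and $g/g'$ is not constant on it because $R_1=0$. Hence $g'$ is non-zero on some component of $C=\{f=g=0\}$. We show that this is impossible.

Let $P$ and $P'$ be the points $\frac17(2,5,6)$ and $\frac17(3,4,6)$. For a component $\Gamma$, let $i,j,j'$ be the numbers of Lemma~\ref{lem:curve} at $P_5,P,P'$. Let $c=\overline{5j}$ and $c'=\overline{5j'}$ be residues modulo $7$. Then
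\[
N:=35\deg\Gamma=7i+5j+5j'-35e=c+c'+7s
\]
for an integer $s\ge-1$. Summing over the components with multiplicities and using Lemma~\ref{lem:cong}, we get
\[
\sum N=12,\qquad \sum c\equiv4,\qquad \sum c'\equiv1 \mod 7 .
\]
The integer $1$ is a gap at $P$ if $j\in\{1,2\}$, and at $P'$ if $j'\in\{1,3\}$. So $j'=3$ would force $e=0$ and $N\ge15$. Therefore $c'\ne1$ for every component.

Suppose that $s=-1$. Then $c+c'\ge8$ and $N\le5$. It follows that $e=1$, $j\ge3$, $j'\in\{2,4,5,6\}$ and $j+j'\le8$. The only solutions are $(i,j,j')=(1,4,2)$ and $(0,4,4)$. The first has $\kappa_3=-1$, which is impossible. The second has $N=5$, $c=c'=6$ and $\kappa_3=0$, so $g'$ vanishes on it.

Let $l\le2$ be the total multiplicity of the components with $s=-1$. Over the remaining components we have $\sum N=12-5l$, whereas the congruences give
\[
\sum(c+c')\ \ge\ 4+8,\quad 5+2,\quad 6+3\qquad\text{for } l=0,\ 1,\ 2
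\]
respectively. Hence all the remaining components have $s=0$.

Now let $g'|_\Gamma\ne0$. Suppose that $\Gamma$ passes through $P$ or $P'$. At such a point $g'|_\Gamma$ lies in the square of the maximal ideal. Indeed, no coordinate at $P$ has weight $3$; and if $g'$ has a linear term at $P'$, we can cancel it with a multiple of $g$. The order $\nu$ of $g'|_\Gamma$ at $P$ is congruent to $2c$ modulo $7$. Moreover $\nu\ne1$, and $\nu\ne3$ when $c=5$, because then $j=1$ and all coordinates have order at least $2$. For each $c=1,\dots,6$ this gives $5\nu>3c$. In the same way $5\nu'>3c'$ at $P'$. Since $3\deg\Gamma\ge(\nu+\nu')/7$, we obtain $N>c+c'$. This inequality is also true if $\Gamma$ avoids $P$ and $P'$. Thus $s>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gen3}
In cases $3^\circ$ and $6^\circ$, put $r=11$ and $r=17$ respectively. Then $R$ is generated by elements $x_1,x_5,x_6,\dots,x_{r-1},u_r$. The curve $C=\{x_1=x_5=0\}$ is integral and rational, avoids $P_5$, and is smooth outside $P_r$. The section $x_6$ vanishes on $C$ only at $P_r$.
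\end{lemma}

\begin{proof}
Choose $x_1\neq0$ and $x_5\notin(x_1)$. Then $\deg C$ is $1/11$ or $2/17$. Assume that $C$ is not integral, and take a component with $\deg\Gamma\le\frac12\deg C$. If $P_5\in\Gamma$, then $e=1$ and the possibilities are as follows.
\[
\begin{array}{c|cc|cccc}
r&11&11&17&17&17&17\\
(j_{P_5},j_{P_r})&(1,9)&(2,7)&(3,7)&(1,14)&(4,4)&(2,11)\\
k&2&2&3&2&4&2
\end{array}
\]
In each column $\kappa_k=0$, while $k$ is a gap: at $P_5$ for the pair $(4,4)$, and at $P_r$ for the others. This contradicts~\ref{gaps}.

Hence $P_5\notin\Gamma$. Then $r=17$, $j_{P_r}=1$ and $C=\Gamma+\Gamma'$. Some invariant monomial has order $17$ on $\Gamma$, and $17$ is not in the semigroup $\langle6,16\rangle$. So the coordinate of weight $1$ has order $1$, and $h^0(\OOO_\Gamma(1))=1$. Since $H^1(\omega_{\Gamma'}(1))=0$, the sequence \eqref{eq:link} gives $S_1\ne0$, which is false. Thus $C$ is integral.

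Let $x_6$ span $S_6$. Its divisor on $C$ has degree less than $1$, and this degree lies in $\frac1r\ZZ$. So the divisor is supported at $P_r$. As $x_6(P_5)=0$, we get $P_5\notin C$.

We have $\chi(\OOO_C(6))=1$. On the normalization of $C$, the Euler characteristic of $\OOO(6)$ is at most $1$ minus the genus. Therefore $C$ is rational and smooth outside $P_r$. The underlying curve has arithmetic genus $1$, so it is singular at $P_r$. On this curve $\OOO(r)$ is a line bundle of degree $1$ or $2$, and such a bundle has no base point at the singular point. Choose $u_r\in R_r$ with $u_r(P_r)\ne0$.

Now $R/(x_1,x_5,x_6,u_r)$ is an Artinian Gorenstein ring with Hilbert series $1+t^7+\dots+t^{r-1}+t^{r+6}$. Its socle is spanned by a product, so it is generated in degrees $7,\dots,r-1$.
\end{proof}

\begin{proposition}\label{prop:517}
Case $6^\circ$ does not occur.
\end{proposition}

\begin{proof}
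By Lemma~\ref{lem:gen3}, the only generator of weight $1$ modulo $17$ is $x_1$. So it is a coordinate at $P_{17}$, where the surface $D=\{x_1=0\}$ has a singularity $\frac1{17}(16,6)=\frac1{17}(1,11)$. The surface $D$ is smooth at the other points of the ample curve $C$, hence it is normal. We have $K_D=-5A|_D$, so $K_D^2=10/17$ and $D$ is Gorenstein outside $P_{17}$.

Let $\tilde D$ be the minimal resolution. It is birationally ruled. If it were irregular, the total transform of $C$, which is a connected union of rational curves, would lie in a fibre of the Albanese map. This is impossible because $C$ is ample. So $\tilde D$ is rational. Since $H^2(\OOO_D)=0$, the singularities of $D$ are rational.

In particular $P_5\in D$ is a Du Val point. Its local fundamental group maps onto $\mu_5$, so it is of type $A_{5n-1}$. Over $P_{17}$ lies the chain $[2,3,2,2,2,2]$, which lowers $K^2$ by $10/17$. Thus $K_{\tilde D}^2=0$, and $\tilde D$ has Picard rank $10$. But at least $4+6$ curves are contracted on it, a contradiction.
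\end{proof}

\begin{lemma}\label{lem:gen24}
Let $C$ be cut out by the first two generators of $R$: by $x_1,x_2$ in case $2^\circ$, and by $x_2,x_3$ in case $4^\circ$. Then the support $\Gamma$ of $C$ is irreducible. Filter $S$ by the order of vanishing along $\Gamma$.
\begin{enumerate}
\item In case $2^\circ$, the ring $\gr S$ is the second Veronese subring of $\CC[s,t,\varepsilon]/(\varepsilon^3)$, where $\deg(s,t,\varepsilon)=(5,7,3)$. The ring $R$ is generated by $x_1,x_2$ and lifts of
\[
x_3=\varepsilon^2,\quad x_4=s\varepsilon,\quad x_5=s^2,\quad y_5=t\varepsilon,\quad x_6=st,\quad u_7=t^2 .
\]
\item In case $4^\circ$, the ring $\gr S$ is the third Veronese subring of $\CC[s,t,\varepsilon]/(\varepsilon^4)$, where $\deg(s,t,\varepsilon)=(7,11,5)$. The ring $R$ is generated by $x_2,x_3$ and lifts of
\[
x_4=s\varepsilon,\quad x_5=\varepsilon^3,\quad x_6=st,\quad x_7=t\varepsilon^2,\quad x_9=t^2\varepsilon,\quad u_7=s^3,\quad u_{11}=t^3 .
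\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p,r)=(5,7)$ or $(7,11)$, and measure curves by $N=pr\deg$. For $C$ this number is $6$ or $12$. A component through only one of $P_p,P_r$ has $N=5$ in case $2^\circ$, and $N\in\{7,11\}$ in case $4^\circ$. So some component $\Gamma$ passes through both points, and it is unique by Lemma~\ref{lem:curve}. It has $e=1$. Its number $N$ divides $6$ in case $2^\circ$, and divides $12$ or $5$ in case $4^\circ$. The following values are excluded by~\ref{gaps}, because $\kappa_k=0$ and $k$ is a gap at the indicated point.
\[
\begin{array}{c|cc|ccccc}
\text{case}&2^\circ&2^\circ&4^\circ&4^\circ&4^\circ&4^\circ&4^\circ\\
N&1&3&1&2&4&5&12\\
(j_{P_p},j_{P_r})&(3,3)&(4,2)&(2,8)&(4,5)&(1,10)&(3,7)&(3,8)\\
k&2&1&3&2&1&1&1\\
\text{gap at}&P_5&P_7&P_{11}&P_7&P_7&P_7&P_7
\end{array}
\]

Let $N=6$. In case $2^\circ$ the pair is $(3,4)$ and $C=\Gamma$. Then $\kappa_3=0$ contradicts $S_3\ne0$. In case $4^\circ$ the pair is $(5,4)$ and $C=2\Gamma$. As $1$ is not a gap, some coordinate has order $1$ at $P_7$, and the coordinate of weight $6$ has order $2$ at $P_{11}$. So $-5$ is not a gap at either point. Since $\kappa_4=\kappa_{-5}=0$, we get $H^0(\OOO_\Gamma(4))=H^0(\omega_\Gamma(5))=0$. By \eqref{eq:link} this contradicts $S_4\ne0$.

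There remain $C=3\Gamma$ with $N=2$ and the pair $(1,6)$ in case $2^\circ$, and $C=4\Gamma$ with $N=3$ and the pair $(6,2)$ in case $4^\circ$. Here $\kappa_1=\kappa_4=0$, respectively $\kappa_1=\kappa_2=0$. The absence of these gaps forces a coordinate of order $1$ at each point. Hence $\Gamma$ is the orbifold line $\PP(p,r)$, with coordinates $s,t$. If $\HHH$ is the ample generator of its Picard group, then $\OOO_\Gamma(1)=\HHH^N$ and $\omega_\Gamma=\HHH^{-p-r}$.

Let $\LLL_i$ be the graded pieces of $\OOO_C$ for the order of vanishing at the generic point. They are vector bundles on $\Gamma$. The last one is $\omega_\Gamma\otimes\omega_C^{-1}$, and Gorenstein duality gives perfect pairings between complementary pieces with values in the last one. In case $2^\circ$ this gives $\LLL_2=\HHH^{-6}$ and $\LLL_1=\HHH^{-3}$.

In case $4^\circ$ the last piece is $\HHH^{-15}$. The coordinates normal to $\Gamma$ have weights $3,4$ at $P_7$ and $2,9$ at $P_{11}$. If $\LLL_1$ had rank $2$, then $\det\LLL_1=\HHH^{-15}$ would have trivial character at $P_7$, which is false. Therefore
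\[
\LLL_1=\HHH^{-n},\qquad\LLL_2=\HHH^{n-15},\qquad\LLL_3=\HHH^{-15}.
\]
The non-zero map $\LLL_1^2\to\LLL_2$ gives $n\ge5$. The normal weights give $n\equiv2,5\bmod7$ and $n\equiv5,6\bmod11$. So $n\in\{5,16,61,72\}$ or $n\ge82$. From $S_0=\CC$ and $H^1(\LLL_3)=0$ we get $H^0(\LLL_2)=0$, that is, $n-15\notin\langle7,11\rangle$. This leaves $n=5$ and $n=16$. The second value gives $S_4=0$. Thus $n=5$.

In both cases $\LLL_i=\LLL_1^i$, and $H^1(\LLL_i(k))=0$ for $k\ge0$. The description of $\gr S$ follows.
\end{proof}

\section{Projection}

In this section $X$ is as in case $2^\circ$, $3^\circ$ or $4^\circ$.

\subsection{}\label{proj}
Call the points $P_r$ with $r>6$ the \emph{centres}. By Lemmas~\ref{lem:gen3} and~\ref{lem:gen24}, the following generators are coordinates in the chart $u_r=1$:
\[
2^\circ:\ x_2,y_5,x_6;\qquad 3^\circ:\ x_1,x_{10},x_6;\qquad
4^\circ:\ x_3,x_4,x_6\ \text{ at }P_7,\quad x_2,x_9,x_6\ \text{ at }P_{11}.
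\]
Let $T_r$ be the polynomial ring in these three generators. A homogeneous element $h\in R$ has an expansion $\sum_j u_r^jh_j$ at $P_r$, with $j\in\ZZ$ and $h_j\in T_r$ of degree $\deg h-jr$. Let $\ord_r h$ be the largest $j$ with $h_j\ne0$. Then $\deg h-r\ord_rh$ is the order of $h$ for the weights $(a,r-a,6)$. These weights are less than $r$, so $\ord_r$ does not depend on the choice of coordinates.

We change the generators so that, at each centre $P_r$, all of them except $u_r$ and the three coordinates have $\ord_r<0$. In cases $2^\circ$ and $3^\circ$ it is enough to subtract elements of $T_r$. In case $4^\circ$ we subtract a multiple of $x_2^2$ from $x_4$, elements of $x_3T_7$ from $x_7$, $x_9$ and $u_{11}$, and a multiple of $u_7x_4$ from $u_{11}$. In this last case the images in $\gr S$ do not change.

Let $T\subset R$ be the subring of elements with $\ord_r\le0$ at all centres. Let $T'\subset T$ be the subring generated by the generators of $R$ other than the $u_r$. The ideal $I_r=\{h\in T\mid \ord_rh<0\}$ has quotient $T_r$, so it defines a plane $\Pi_r$ in $W=\Proj T$. Removing leading terms one at a time, we get
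\begin{equation}\label{eq:dec}
R=T\oplus\bigoplus_r\bigoplus_{j\ge1}u_r^jT_r .
\end{equation}
This determines the Hilbert series of $T$ in the three cases:
\begin{equation}\label{eq:HT}
\frac{1+t^3+t^4+t^5+t^8}{[1][2][5][6]},\quad
\frac{1+t^7+t^8+t^9+t^{16}}{[1][5][6][10]},\quad
\frac{1-\sum_{10}^{14}t^i+\sum_{16}^{20}t^i-t^{30}}{[2][3][4][5][6][7][9]} .
\end{equation}

Let $\sigma\colon\hat X\to X$ be the blowup of the centres with weights $\frac1r(a,r-a,6)$, and let $E_r$ be the exceptional divisors. The divisor $L=\sigma^*A-\sum\frac1rE_r$ is integral, $-K_{\hat X}\sim6L$, and $T=\bigoplus H^0(\hat X,kL)$. The generators of $T'$ have no common zero on $\hat X$, so $L$ is semiample. It is big by \eqref{eq:HT}. Since $\hat X$ is log terminal, $T$ is a normal Gorenstein ring with $\omega_T=T(-6)$.

By duality $\Hom(I_r,T)/T\simeq T_r(-r)$, and this module is generated by $u_r$. Hence $X$ is the unprojection of the planes $\Pi_r\subset W$.

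\begin{lemma}\label{lem:pf}
One has $T=T'$. The relations of $T$ are the Pfaffians of a skew $5\times5$ matrix with degrees as in Theorem~{\rm\ref{thm:main}}.
\end{lemma}

\begin{proof}
In case $2^\circ$, the elements $x_1,x_2,x_6$ and a general element of degree $5$ have no common zero on $\hat X$. In case $3^\circ$ the same holds for $x_1,x_5,x_6,x_{10}$. By \eqref{eq:HT}, the quotient of $T$ by these elements is a Gorenstein algebra of length $5$. It has three generators, of degrees $3,4,5$ or $7,8,9$, and hence five quadratic relations, of degrees $6,\dots,10$ or $14,\dots,18$. So $T=T'$, and the theorem of Buchsbaum and Eisenbud \cite{BE} gives the matrix.

Consider case $4^\circ$. Put $V=T'+\sum_{r,\,j\ge1}u_r^jT_r$. We prove $R_n=V_n$ by induction on $n$; by \eqref{eq:dec} this implies $T_n=T'_n$. A monomial outside $V$ is divisible by one of the nine products
\[
u_{11}x_3,\ \ u_{11}x_4,\ \ u_{11}x_5,\ \ u_{11}x_7,\ \ u_7x_2,\ \ u_7x_5,\ \ u_7x_7,\ \ u_7x_9,\ \ u_7u_{11}.
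\]
These lie in $T$. By induction, those of degree less than $n$ are polynomials in the $x_i$ without linear terms. Substituting repeatedly, we see that $V_n$ contains all monomials of degree $n$, except possibly the nine products themselves.

In $\gr S$, the seven products that involve neither $x_2$ nor $x_3$ are equal to monomials in the $x_i$. Hence $R_n=V_n+x_2R_{n-2}+x_3R_{n-3}$, and only $u_7x_2$ and $u_{11}x_3$ remain to be treated. Since $x_4x_5=x_7^2=0$ in $S$, we have
\[
x_4x_5=x_2(\alpha u_7+\cdots)+x_3(\beta x_6+\cdots),\qquad x_7^2=x_2h+x_3(\gamma u_{11}+\cdots),
\]
where the dots vanish on $\Gamma$. The surfaces $\{x_2=0\}$ and $\{x_3=0\}$ are generically smooth along $\Gamma$, because $x_2$ and $x_3$ are coordinates at $P_{11}$ and $P_7$. On the first surface, $x_3,x_4,x_5,x_7$ have orders $4,1,3,2$ along $\Gamma$. Therefore $\beta,\gamma\ne0$. Then $\alpha\ne0$ as well, since otherwise the second surface would be singular along $\Gamma$. So both products lie in $V$, and $T=T'$.

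The elements $x_5^2$ and $x_5x_6-x_4x_7$ vanish in $S$. Write them as elements of $(x_2,x_3)R$. The term $x_3u_7$ cannot occur, as it is not in $T$. So $T$ has relations $F_{10}$ and $F_{11}$ that reduce to these two polynomials modulo $(x_2,x_3)$.

Suppose that the minimal relations have a syzygy of degree at most $15$, and take one of least degree. By \eqref{eq:HT}, it involves at most one relation in each of the degrees $10,\dots,13$, and no others. Reducing modulo $(x_2,x_3)$, we see that all its coefficients lie in $(x_2,x_3)$. So it has the form $x_2G+x_3G'=0$, where $G,G'$ are combinations of relations. The ideal of relations is prime, so $G=x_3G''$ and $G'=-x_2G''$ for a relation $G''$. There are no syzygies of lower degree, so our syzygy is zero, a contradiction. By the self-duality of the resolution, there are no minimal relations of degree at least $15$ either. Hence there are exactly five relations, of degrees $10,\dots,14$, and \cite{BE} applies.
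\end{proof}

We write $\Pf_{ijkl}=m_{ij}m_{kl}-m_{ik}m_{jl}+m_{il}m_{jk}$. Every row operation below is accompanied by the same column operation.

\begin{proposition}\label{prop:format}
The matrix $M$ can be brought to format {\rm(a)} in case $2^\circ$, to exactly one of the formats {\rm(b)} and {\rm(c)} in case $3^\circ$, and to format {\rm(d)} in case $4^\circ$.
\end{proposition}

\begin{proof}
Let $n_{ij}$ be the restriction of $m_{ij}$ to the plane under consideration. All Pfaffians of $(n_{ij})$ vanish.

\emph{Case $2^\circ$.} The relation $\Pf_{1234}$ contains $x_3^2$, so $m_{14}$ and $m_{23}$ contain $x_3$. Since $x_1$ is prime in $R$ and divides $m_{12}$, it does not divide $m_{13}$. So we may assume that $n_{13}=x_2$. For degree reasons $n_{12}=n_{14}=n_{23}=0$. Adding a multiple of row $3$ to row $5$, we make $n_{15}=0$. Then $\Pf_{1234}$, $\Pf_{1235}$ and $\Pf_{1345}$ give $n_{24}=n_{25}=n_{45}=0$. This is $\Tom_3$.

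\emph{Case $3^\circ$.} The relations $\Pf_{1234}$ and $\Pf_{1345}$ contain $x_7^2$ and $x_8x_9$. So $m_{14}m_{23}$ and $m_{15}m_{34}$ are non-zero in the domain $S$, while $m_{12}=m_{45}=0$ there. Hence $m_{13}$ contains $x_6$, and $m_{35}$ contains $x_{10}$. Change coordinates so that $n_{13}=x_6$ and $n_{35}=x_{10}$. Add multiples of row $1$ to rows $2$ and $4$, and of row $3$ to rows $4$ and $5$, so that
\[
n_{23}=\alpha x_1^7,\qquad n_{15}=\beta x_1^8,\qquad n_{14}=\gamma x_1^7,\qquad n_{34}=\delta x_1^9 .
\]
Modulo $x_6$, the equations $\Pf_{1235}$ and $\Pf_{1345}$ give $n_{12}=0$, $\gamma=0$ and $\alpha\beta=\beta\delta=0$. These two equations and $\Pf_{1234}$ then give $n_{25}=n_{45}=n_{24}=0$. So $M$ is $\Tom_3$ if $\beta=0$, and $\Jer_{24}$ if $\alpha=\delta=0$.

Suppose that $\alpha=\beta=\delta=0$. Then $M$ vanishes at the coordinate point $Q$ of $x_1$, so $Q\in W$ is a Gorenstein canonical point that is not a hypersurface point. There is then a crepant divisor with centre $Q$ \cite[Theorem~5.35]{KM}. But the crepant morphism $\hat X\to W$ has a fibre of dimension at most $1$ over $Q$, and $\hat X$ is terminal along this fibre. This is a contradiction.

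The first row of $M$ is the syzygy of lowest degree, so the ideal $(x_6,\beta x_1^8)$ that it generates on the plane is intrinsic. This ideal is principal in format (b) and not in format (c).

\emph{Case $4^\circ$.} Compare $\Pf_{1234}$ and $\Pf_{1235}$ with $F_{10}$ and $F_{11}$. We find that $m_{13}$ contains $x_4$, that $m_{14}$ and $m_{23}$ contain $x_5$, that $m_{15}$ contains $x_6$, and that $m_{24}\in(x_2,x_3)$. If $m_{12}=0$, then $m_{13}m_{24}=m_{14}m_{23}$, contrary to factoriality. So we may assume that $m_{12}=x_3$. The elements $x_2,x_3,x_4,x_6$ are algebraically independent, as $x_2\in I_7$. Hence $x_9$ occurs in some relation, and so $m_{45}$ contains $x_9$.

On $\Pi_{11}$ the entries of degrees $3,5,7$ vanish. Then $\Pf_{1245}$ and $\Pf_{1345}$ give $n_{24}=n_{13}=0$. This is $\Tom_5$.

On $\Pi_7$ we have $n_{14}=n_{23}=0$, while $n_{24}$ and $n_{25}$ are divisible by $x_3$. Adding multiples of row $1$ to rows $4$ and $5$ preserves $\Tom_5$ and makes $n_{24}=n_{25}=0$. The three Pfaffians containing $m_{12}$ now give $n_{34}=n_{35}=n_{45}=0$. This is $\Tom_1$.
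\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The first assertion follows from Theorem~\ref{thm:known} and Propositions~\ref{prop:list}, \ref{prop:577}, \ref{prop:517} and~\ref{prop:format}.

Now let $M$ be a general matrix in one of the formats (a)--(d), and let $W=\Proj T$ be its Pfaffian scheme. Let $\Pi$ be the union of the planes. Put $f=x_1$ in (a)--(c) and $f=x_2$ in (d). Smoothness is understood in the orbifold sense.

\begin{lemma}\label{lem:off}
The scheme $W\setminus\Pi$ is a smooth threefold, and $\{f=0\}$ is a smooth surface in it. This surface is $\CC^2/\mu_5$ in {\rm(a)} and $\CC^*\times\CC$ in {\rm(d)}.
\end{lemma}

\begin{proof}
Where $m_{ij}\ne0$, the scheme $W$ is defined by the three Pfaffians containing $m_{ij}$. They express the three entries $m_{kl}$ with $k,l\notin\{i,j\}$. Suppose that the format allows, in each of these three entries, a monomial that does not vanish at a given point. Then the universal family is smooth over that point.

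On $\{f\ne0\}\setminus\Pi$ we apply this remark as follows.
\begin{itemize}
\item In (a) use $m_{12}$.
\item In (d) use $m_{12}$, $m_{14}$ or $m_{24}$, according as $x_3$, $x_5$ or $x_4$ is the first non-zero term of this list. If all three vanish, $\Pf_{2345}$ gives $x_7=0$ and the point lies in $\Pi$.
\item In (b) and (c) use $m_{12}$, $m_{14}$, $m_{24}$ or $m_{25}$, according as $x_5$, $x_7$, $x_8$ or $x_9$ is the first non-zero term. In the last case only $m_{13}$ and $m_{34}$ vary freely. However, the third equation $\Pf_{1245}$ does not involve them and has non-zero differential.
\end{itemize}
Generic smoothness now proves the assertion on $\{f\neq0\}$. Next put $f=0$.

In (a), the equation $m_{25}=0$ forces $x_4=x_3=x_5=0$. On $m_{25}=1$ the equations eliminate $x_3,x_2,y_5$. What remains is $\CC^2/\mu_5$, with coordinates $x_4,x_6$.

In (d), the equation $x_5=0$ forces $x_7=x_3x_9=x_4x_9=0$, so the point lies in $\Pi$. If $x_5\ne0$, then $x_3\ne0$ and the equations eliminate $x_7,x_6,x_9$. What remains is $\CC^*\times\CC$.

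In (b) and (c), take $m_{35}$ as $x_{10}$. Up to non-zero constants, the rows of the upper triangle of $M$ are
\begin{equation}\label{eq:M0}
(x_5,x_6,x_7,x_8;\ \ x_7,x_8,x_9;\ \ x_9,x_{10};\ \ x_5x_6).
\end{equation}
On $x_5=1$ we eliminate $x_9,x_{10}$ and get the surface $x_6(a+bx_7x_8)+cx_7^3+dx_8^2=0$ with $abcd\ne0$, which is smooth. If $x_5=0$, then $x_7\ne0$ outside $\Pi$. There the equations express $x_6,x_9,x_{10}$ as Laurent monomials in $x_7,x_8$. So $\{x_5=0\}$ is a smooth curve, and the surface is smooth along it.
\end{proof}

\begin{lemma}\label{lem:nodes}
Along $\Pi$ the threefold $W$ is smooth except for finitely many nodes.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix of the Pfaffians on a plane. Where $J$ has rank $3$, the threefold $W$ is smooth. Where it has rank $2$, we can eliminate two variables. Then $W$ is a hypersurface $xF+yG=0$ containing the plane $x=y=0$, and $J$ reduces to the form $F\,dx+G\,dy$. This is a node if $F,G$ are local coordinates on the plane. So it suffices to show that $J$ has rank at least $2$ and that its degeneracy scheme is finite and reduced. This is an open condition on $M$.

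In (a) take $M=(x_1,x_2,x_3,x_4;\ x_3,x_4,x_5;\ y_5,x_6;\ x_1x_2^3)$. The non-zero rows of $J$ are
\[
y_5dx_1-x_2dx_4,\quad x_6dx_1-x_2dx_5,\quad x_2^4dx_1-x_6dx_3+y_5dx_4,\quad y_5dx_5-x_6dx_4 .
\]
The rank drops only at $x_6=x_2^5+y_5^2=0$, where $J$ reduces to $(x_2^5+y_5^2)dx_1-x_2x_6dx_3$.

In (d) take $M=(x_3,x_4,x_5,x_6;\ x_5,x_2x_4,x_7;\ x_7,x_2^4+x_2x_3^2;\ x_9)$. The same elimination shows that the rank drops exactly at the following points.
\[
\begin{array}{c|l|l}
\text{plane}&\text{point}&J\text{ reduces to}\\\hline
\Pi_{11}&x_6=x_9^2-x_2^9=0&(x_9^2-x_2^9)dx_4+x_6x_9dx_7\\
\Pi_{11}&x_2=x_9=0&x_9dx_3+x_2x_6dx_4\\
\Pi_7&x_6=x_3^4-x_4^3=0&(x_3^4-x_4^3)dx_2+x_3x_6dx_5\\
\Pi_7&x_3=x_4=0&x_3dx_9+x_4x_6dx_2
\end{array}
\]
The second and fourth rows describe the same point $\Pi_7\cap\Pi_{11}$.

In (b) and (c), the matrix \eqref{eq:M0} shows that $J$ has rank $3$ on $x_1=0$. At a point with $x_1=1$, the matrix $J$ depends on the vector $n$ of values of the unconstrained entries and on the differentials of the constrained ones. As $M$ varies, $n$ takes all values, independently of these differentials. We may discard $n=0$, which has codimension at least $3$. By Bertini's theorem it is enough to prove two statements. First, for any differentials with non-zero leading coefficients, $J$ has rank at least $2$ and degenerates in codimension $2$ in $n$. Second, for general differentials the degeneracy scheme is reduced.

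In (b), the differentials embed the normal space of the plane as a $4$-dimensional subspace $U\subset\bigwedge^2\CC^4$, and $\ker J=\{v\in U\mid n\wedge v=0\}$. The Pl\"ucker quadric $\Pf_{1245}$ has rank at least $3$ on $U$. The kernel is isotropic, so it has dimension at most $2$. If it has dimension $2$, it is one of a one-parameter family of lines on the quadric, and it determines $n$ up to a scalar. For general $dm_{45}$ the quadric has rank $4$. Then $U=U_1\otimes U_2$ for a decomposition $\CC^4=U_1\oplus U_2$, and the degeneracy scheme is $U_1\cup U_2$ with reduced structure.

In (c), the rows of $J$ span the same space as $dm_{24}$ and
\[
\rho(n)=n_{35}dm_{12}+n_{15}dm_{23}-n_{13}dm_{25},\qquad
\rho'(n)=-n_{35}dm_{14}+n_{15}dm_{34}+n_{13}dm_{45}.
\]
Modulo $dm_{24}$ the map $\rho$ is an isomorphism, so $J$ degenerates exactly at the eigenvectors of $\rho^{-1}\rho'$. The entries $m_{12},m_{14},m_{23},m_{34},m_{25}$ have leading terms $x_5,x_7,x_7,x_9,x_9$. Hence this operator has a cyclic vector, and so it has finitely many eigenlines. Its eigenvalues are distinct for general $dm_{45}$.
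\end{proof}

\subsection{Singularities of the unprojection}
By these lemmas $W$ is a normal threefold. Let $X$ be its unprojection. Take the small resolution of the nodes on which the proper transforms of the planes meet the exceptional curves transversally. In (d) the two planes meet only at a node, so they belong to the same ruling there, and their transforms are disjoint. The complement of the transforms is the open subset of $X$ on which $T_{>0}$ does not vanish. This subset is smooth.

Let $x$ be one of the four generators of $I_r$. Then $u_rx\in T$. In (d), subtracting the polar parts along the two planes also gives $u_7u_{11}\in T+u_7T+u_{11}T$. Hence the remaining points of $X$ are the coordinate points $P_r$ of the $u_r$. At $P_r$ these relations eliminate everything except the three coordinates of $\Pi_r$. So $P_r$ is a point $\frac1r(a,r-a,6)$.

The only other points with non-trivial stabilizer are the origins of the $\mu_5$-charts in Lemma~\ref{lem:off}. They are of type $\frac15(1,4,6)$ in (a) and $\frac15(2,3,6)$ in (b) and (c). Indeed, in (d) a point with $x_2\ne0$ and $x_3=x_5=x_7=x_9=0$ lies in $\Pi_{11}$, by $\Pf_{1234}$. The nodes have trivial stabilizers, except for $\Pi_7\cap\Pi_{11}$, and over that node $\mu_6$ acts freely on $X$. Thus $X$ is a terminal $\QQ$-factorial Fano threefold with $-K_X=6A$ and with the stated basket.

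\subsection{Picard rank}
Let $D=\{f=0\}\subset X$. An exceptional curve lies in $D$ only in (a) and (d), over a node of $\Pi_7$. At such a node, $f$ is one of the two local generators of $I_7$, by the proof of Lemma~\ref{lem:nodes}. So $D$ is smooth along the curve away from the centres. Hence $D$ is normal.

In (a), the complement of one curve in $D$ is $\CC^2/\mu_5$. In (d), the complement of two curves is $\CC^*\times\CC$, and its non-constant unit gives a relation between them. In both cases $\Cl(D)$ has rank $1$. In (b) and (c), the surface $D$ is a del Pezzo surface with $K_D^2=5/11$ and with two singular points, $A_4$ and $\frac1{11}(1,9)$. Its minimal resolution has $K^2=0$ and $4+5$ exceptional curves, so again the rank is $1$.

The variety $X\setminus D$ is affine with at worst quotient singularities. So the map $H^2(X,\QQ)\to H^2(D,\QQ)$ is injective, and $X$ has Picard rank $1$. Its Fano index is divisible by $6$, and therefore equals $6$ by Theorem~\ref{thm:indices}.

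\subsection{Families}
The matrices in a given format form a vector space. Over the open subset where $W$ is a normal threefold, the rings $T$ form a flat family. The elements $u_r$ can be chosen locally on the base, and the unprojections form a flat family by \eqref{eq:dec}. Hence all $\QQ$-Fano threefolds of one format belong to one irreducible family.

It remains to separate (b) from (c). In a family of threefolds of type $3^\circ$, the generators, the matrix and the normal form of Proposition~\ref{prop:format} can be chosen locally on the base. Then $\alpha,\beta,\delta$ are regular functions. The closed sets $\{\beta=0\}$ and $\{\alpha=\delta=0\}$ are disjoint and cover the base, so the format is locally constant. This completes the proof. \qed

\end{document}
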